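\documentclass[11pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,xcolor,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\ann}{ann}

\title[Dominating vertices and Anick's conjecture]{Dominating vertices and Anick's conjecture on growth and global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A connected graded algebra has polynomial growth if the dimensions of its homogeneous components are bounded by a polynomial. Anick conjectured in 1985 that if such an algebra has finite global dimension $d$, then it has the Hilbert series of a weighted polynomial ring in $d$ variables. We disprove this conjecture. Over every field, and whenever $2\leq n\leq d\leq 2n-2$, we construct a finitely presented algebra of global dimension $d$ with Hilbert series $(1-t)^{-n}$. A special case of the construction is a linear version of the dominating vertex construction of Hopkins and Lewis. We also show that the conjecture fails for the monoid algebras of upper homogeneous posets, but holds for those of upper homogeneous lattices. We close with some weaker statements that might still be true.
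\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A connected graded algebra $A=\bigoplus_{j\geq 0}A_j$ over a field $\kk$ has \dfn{polynomial growth} if $\dim A_j$ is bounded by a polynomial in $j$. The model example is a polynomial ring, in which the number of variables can be recovered in two ways: it is the degree of growth (the Gelfand--Kirillov dimension), and by Hilbert's syzygy theorem it is the global dimension. Whether these two dimensions must agree for noncommutative algebras, once both are finite, is an old question.

In~\cite{anick}, Anick proved that a monomial algebra of polynomial growth and finite global dimension $d$ has Hilbert series $\prod_{i=1}^{d}(1-t^{e_i})^{-1}$ for some positive integers~$e_i$. In particular its degree of growth is $d$. He conjectured that the same is true of every connected graded algebra; see also the surveys~\cite{ufnarovskij,smoktunowicz}. The conjecture holds for commutative algebras and for enveloping algebras of graded Lie algebras. Gateva-Ivanova~\cite{gateva} extended Anick's theorem to algebras whose associated monomial algebra has finite global dimension. As far as we know, the general case has remained open.

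In this paper we relate the conjecture to the \dfn{upper homogeneous (upho)} posets of Stanley, which are the posets isomorphic to each of their principal order filters. Hopkins and Lewis~\cite{HL} showed that left-cancellative monoids produce very different upho lattices with the same rank generating function. Their smallest pair of examples consists of $\langle a,b\mid ab=ba\rangle$ and the ``dominating vertex'' monoid $\langle a,b\mid aa=ba\rangle$, in which the letter $a$ erases everything to its left except the length. A generator of this kind can be adjoined to any algebra, in many ways. Its effect on the Hilbert series is always the same, but its effect on the global dimension is not.

Our first major result, proved in Section~\ref{sec:dom}, is that Anick's conjecture is false over every field. The smallest of our counterexamples is
\begin{equation} \label{eq:small}
\kk\langle x,y,z\rangle/(xy,\; xz-yz,\; zx,\; zy^2),
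\end{equation}
which has Hilbert series $(1-t)^{-3}$ and global dimension $4$; see Figure~\ref{fig:betti}. More generally, for $n\geq 2$ we realize every global dimension from $n$ to $2n-2$ by a finitely presented algebra with Hilbert series $(1-t)^{-n}$.

\begin{figure}[ht]
\[
\begin{array}{c|cccc}
 & 0&1&2&3\\ \hline
0&1&3&3&1\\
1&\cdot&\cdot&\cdot&\cdot
\end{array}
\qquad\qquad
\begin{array}{c|ccccc}
 & 0&1&2&3&4\\ \hline
0&1&3&3&2&1\\
1&\cdot&\cdot&1&1&\cdot
\end{array}
\]
\caption{The Betti tables of $\kk[x,y,z]$, on the left, and of the algebra~\eqref{eq:small}, on the right. The entry in column $i$ and row $j$ is $\dim\Tor_i(\kk,\kk)_{i+j}$. The extra entries cancel in the Hilbert series.} \label{fig:betti}
\end{figure}

The closest earlier example we know is due to Iyudu and Shkarin~\cite{IS}. They found a Koszul algebra with three generators and global dimension $4$, refuting a conjecture of Polishchuk and Positselski~\cite{PP}. Their algebra has exponential growth, so it does not bear on Anick's conjecture. However, its long syzygy has the same shape as the one in~\eqref{eq:small}, as we explain in Remark~\ref{rem:IS}.

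Our second major result, proved in Section~\ref{sec:upho}, concerns upho posets themselves. We show that the conjecture fails for algebras of left-cancellative monoids, with an arbitrarily large gap between the two dimensions. On the other hand, it holds when the divisibility order of the monoid is a lattice. In that case the growth is controlled by a finite lattice, the core, and the core leaves no room for cancellation.

Our algebras have zero divisors and are not Noetherian, and their Hilbert series are still products of factors $(1-t^e)^{-1}$. What fails is the number of factors. In Section~\ref{sec:questions} we list the weaker forms of the conjecture that we leave open.

\section{Background on graded algebras and upho posets} \label{sec:background}

\subsection{Graded algebras}

Fix a field $\kk$. Unadorned tensor products are over $\kk$. An \dfn{algebra} is a finitely generated associative $\mathbb{N}$-graded $\kk$-algebra $A$ with $A_0=\kk$. We write $A_+\coloneqq\bigoplus_{j\geq1}A_j$ and regard $\kk=A/A_+$ as a module on either side. Modules are graded, bounded below, and finite-dimensional in each degree. For the facts in this subsection, see~\cite[Chapters~1 and~2]{PP}.

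The \dfn{Hilbert series} of a module $N$ is $H_N(t)\coloneqq\sum_j(\dim N_j)\,t^j$. Every module has a minimal free resolution, and we record its shape in the \dfn{Betti series}
\[ \beta_N(h,t)\coloneqq\sum_{i,j}\dim\Tor_i^A(\kk,N)_j\;h^it^j .\]
For a right module we use $\Tor^A_i(N,\kk)$ instead. The projective dimension $\pd N$ is the degree of $\beta_N$ in $h$, and taking Euler characteristics gives
\begin{equation} \label{eq:euler}
H_N(t)=H_A(t)\,\beta_N(-1,t).
\end{equation}
We say that $N$ is \dfn{perfect} if $\beta_N$ is a polynomial.

We write $\beta^A$ for the Betti series of the $A$-module $\kk$. The \dfn{global dimension} of $A$ is $\gldim A=\pd\kk$. The spaces $\Tor_1^A(\kk,\kk)$ and $\Tor_2^A(\kk,\kk)$ count minimal generators and relations, so $A$ is finitely presented whenever $\kk$ is perfect.

Here is the statement we will disprove.

\begin{conj}[Anick~\cite{anick}] \label{conj:anick}
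If an algebra $A$ has polynomial growth and finite global dimension $d$, then $H_A(t)=\prod_{i=1}^d(1-t^{e_i})^{-1}$ for some positive integers $e_1,\ldots,e_d$.
\end{conj}

The product in Conjecture~\ref{conj:anick} has a pole of order $d$ at $t=1$. So any algebra with $H_A(t)=(1-t)^{-n}$ and $n<\gldim A<\infty$ is a counterexample.

\subsection{Upho posets and monoids}

As in~\cite{HL}, upho posets are $\mathbb{N}$-graded, with a minimum $\hat0$ and finitely many elements of each rank. We write $\rho$ for the rank function and $F(\mathcal{P};t)\coloneqq\sum_{p\in\mathcal{P}}t^{\rho(p)}$. The elements above a given $p$ then have generating function $t^{\rho(p)}F(\mathcal{P};t)$.

The \dfn{core} of an upho lattice is the interval $L$ between $\hat0$ and the join of all the atoms. Put $\chi^*(L;t)\coloneqq\sum_{p\in L}\mu(\hat0,p)\,t^{\rho(p)}$, where $\mu$ is the M\"obius function.

\begin{thm}[{\cite[Corollary~6]{hopkins}}] \label{thm:core}
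An upho lattice $\mathcal{L}$ with core $L$ satisfies $F(\mathcal{L};t)\,\chi^*(L;t)=1$.
\end{thm}

Call a monoid $M$ an \dfn{upho monoid} if it is left-cancellative and has a presentation with finitely many generators and length-preserving relations. Left divisibility makes such an $M$ into an upho poset~\cite[Lemma~5.1]{GGSS}. The monoid algebra $\kk[M]$, graded by length, has Hilbert series $F(M;t)$.

The \dfn{dominating vertex} monoids of~\cite[\S4]{HL} are the upho monoids
\begin{equation} \label{eq:Dn}
\langle s_1,\ldots,s_n\mid s_1s_n=s_2s_n=\cdots=s_ns_n\rangle .
\end{equation}
In the variables $w\coloneqq s_n$ and $x_i\coloneqq s_i-s_n$, the algebra of~\eqref{eq:Dn} has relations $x_1w=\cdots=x_{n-1}w=0$. This is the form of the construction that appears in Example~\ref{ex:dom}.

\section{Dominating generators, point modules, and global dimension} \label{sec:dom}

In this section we construct our counterexamples. We first describe a way to adjoin one generator to an algebra and compute its effect on the Hilbert and Betti series. We then iterate it.

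Let $S$ be an algebra. Let $N=S/I$ and $N'=S/J$, where $I\subseteq S_+$ is a graded left ideal and $J\subseteq S_+$ is a graded right ideal. We call $(N,N')$ a \dfn{complementary pair} if
\[ N'\otimes_SN=\kk \qquad\text{and}\qquad \Tor_i^S(N',N)=0\ \text{ for all } i\geq1 .\]
The first condition says that $I+J=S_+$. Given such a pair, we freely adjoin to $S$ a generator $w$ of degree one, and define
\[ S\langle N,N'\rangle\coloneqq S\langle w\rangle/(Iw,\;wJ).\]
This algebra has a second grading, by the number of occurrences of $w$, which we call the \dfn{weight}.

\begin{lemma} \label{lem:hilbert}
Let $(N,N')$ be a complementary pair and let $A=S\langle N,N'\rangle$. The weight-zero component of $A$ is $S$. For $j\geq1$, the map $s\otimes s'\mapsto sw^js'$ is an isomorphism of $S$-bimodules from $N\otimes N'$ onto the weight-$j$ component. Moreover, $H_A(t)=H_S(t)/(1-t)$.
\end{lemma}

\begin{proof}
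The weight-$j$ component of $S\langle w\rangle$ is $S^{\otimes(j+1)}$, with the copies of $w$ sitting between consecutive factors. Passing to $A$ divides each factor that precedes a $w$ by $I$, and each factor that follows a $w$ by $J$. For $j\geq 1$, what remains is
\[ S/I\otimes\bigl(S/(I+J)\bigr)^{\otimes(j-1)}\otimes S/J=N\otimes N' .\]
Hence $H_A=H_S+H_NH_{N'}\,t/(1-t)$.

Now tensor the minimal resolution of $N$ with $N'$. The homology is $\kk$, so $H_{N'}(t)\,\beta_N(-1,t)=1$. By~\eqref{eq:euler} this means $H_NH_{N'}=H_S$, and the formula for $H_A$ follows.
\end{proof}

So the Hilbert series does not depend on the pair. The Betti series does. The algebra $A$ is the tensor algebra of the $S$-bimodule $N\otimes N'$, and the next lemma is a change-of-rings formula of the kind that is familiar for flat bimodules. Our bimodule is usually flat on neither side, so we give the proof.

\begin{lemma} \label{lem:tor}
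Let $(N,N')$ be a complementary pair and let $A=S\langle N,N'\rangle$. Let $Q$ be a right $S$-module, viewed as an $A$-module of weight zero on which $w$ acts by zero. Then
\[ \Tor_i^A(Q,\kk)\;\cong\;\Tor_i^S(Q,\kk)\;\oplus\bigoplus_{p+q=i-1}\Tor_p^S(Q,N)\otimes\Tor_q^S(N',\kk). \]
The first summand has weight zero. The other summands have weight one, and their internal degrees are raised by one.
\end{lemma}

\begin{proof}
Consider the right $A$-module $R\coloneqq N'\otimes_SA$. By Lemma~\ref{lem:hilbert}, $A$ is, as a left $S$-module, the direct sum of $S$ and shifted copies of $N$. Hence $\Tor_i^S(N',A)=0$ for $i\geq1$, and a free resolution of $N'$ over $S$ induces a free resolution of $R$ over $A$. Therefore
\begin{equation} \label{eq:R}
\Tor^A_q(R,\kk)\cong\Tor_q^S(N',\kk),
\end{equation}
and this space has weight zero.

Since $N'\otimes_SN=\kk$, each weight component of $R$ is a copy of $N'$. Let $K$ be the two-sided ideal of $A$ generated by $w$. By Lemma~\ref{lem:hilbert} again, the map
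\[ N\otimes R\to K,\qquad s\otimes(s'\otimes a)\mapsto sws'a,\]
is an isomorphism of $(S,A)$-bimodules. It raises both degree and weight by one.

Let $G$ be a free resolution of $Q$ over $S$, and let $E$ be a bigraded free resolution of the left $A$-module $\kk$. Tensoring $0\to K\to A\to S\to0$ with $G$ on the left and $E$ on the right gives a short exact sequence of total complexes
\[ 0\to(G\otimes_SN)\otimes(R\otimes_AE)\to G\otimes_SE\to G\otimes_AE\to0 .\]
We compute the homology of each term.
\begin{itemize}
\item By the K\"unneth formula and~\eqref{eq:R}, the first term has homology $\Tor^S(Q,N)\otimes\Tor^S(N',\kk)$, which lies in weight one.
\item Since $G$ is free over $S$ and $E$ resolves $\kk$, the second term has homology $\Tor^S(Q,\kk)$, which lies in weight zero.
\item Since $E$ is free over $A$ and $G$ resolves $Q$, the third term has homology $\Tor^A(Q,\kk)$.
\end{itemize}
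The map from the first homology to the second preserves weight, so it is zero. The long exact sequence now gives the claim.
\end{proof}

Taking $Q=\kk$ yields the following.

\begin{cor} \label{cor:betti}
If $A=S\langle N,N'\rangle$ for a complementary pair $(N,N')$, then $\beta^A=\beta^S+ht\,\beta_N\beta_{N'}$. In particular,
\[ \gldim A=\max\{\gldim S,\ \pd N+\pd N'+1\}.\]
\end{cor}

\begin{example} \label{ex:dom}
The pair $(\kk,S)$ is always complementary. We call
\[ \Dom(S)\coloneqq S\langle\kk,S\rangle=S\langle w\rangle/(S_+w)=\bigoplus_{j\geq0}w^jS \]
the \dfn{dominating extension} of $S$. When $S$ is free on $n-1$ generators, it is the algebra of the monoid~\eqref{eq:Dn}. We have $\beta^{\Dom(S)}=(1+ht)\beta^S$, so this extension raises the global dimension by exactly one.
\end{example}

\begin{remark} \label{rem:comm}
Suppose that $S$ is a commutative polynomial ring. Then the tensor product over $S$ of the minimal resolutions of $N$ and $N'$ is a minimal resolution of $\kk$. Hence $\pd N+\pd N'=\gldim S$ for every complementary pair, and the global dimension again rises by exactly one. This is why the algebra of $\langle a,b\mid ab=ba\rangle$ is of no use to us. We will see that the algebra of $\langle a,b\mid aa=ba\rangle$, which has the same Betti series, behaves differently.
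\end{remark}

To gain more than one, we need a supply of other complementary pairs. A \dfn{point module} is a right module $P$ that is generated by $P_0$ and has Hilbert series $(1-t)^{-1}$. Let us call $(S,P,u)$ an \dfn{admissible triple} if
\begin{itemize}
\item $S$ is an algebra and $P$ is a point module over $S$;
\item the $S$-modules $\kk$ and $P$ are perfect, and $\gldim S\leq\pd P+2$;
\item $u\in S_1$, and right multiplication by $u$ is injective on both $S$ and $P$.
\end{itemize}
In this situation $S/Su$ has the minimal resolution $0\to S\xrightarrow{\cdot u}S$. Tensoring with $P$ gives $P\xrightarrow{\cdot u}P$, which is injective with cokernel $\kk$. So $(S/Su,P)$ is a complementary pair. The next lemma says that the resulting extension is again part of an admissible triple.

\begin{lemma} \label{lem:step}
Let $(S,P,u)$ be an admissible triple and let $A=S\langle S/Su,P\rangle$. Then there is a point module $\widetilde P$ over $A$ such that $(A,\widetilde P,u-w)$ is admissible and
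\[ \gldim A=\pd\widetilde P=\pd P+2 .\]
\end{lemma}

\begin{proof}
Write $N=S/Su$, $P=S/J$ and $p=\pd P$, and let $e_0$ be the image of $1$ in $P$. By Corollary~\ref{cor:betti}, the $A$-module $\kk$ is perfect and $\gldim A=p+2$.

Let $\widetilde P\coloneqq\kk e\oplus P$, where $e$ has degree zero and the degrees in $P$ are raised by one. Let $S$ act on $P$ as before, and set
\[ eS_+=0,\qquad ew=e_0,\qquad Pw=0 .\]
Both $uw$ and $wJ$ act by zero, so $\widetilde P$ is an $A$-module. It is generated by $e$, so it is a point module. It is bigraded if we give $e$ weight zero and $P$ weight one.

Next we check that $u-w$ acts injectively. On $\widetilde P$ it sends $e$ to $-e_0$ and acts on $P$ as $u$ does, so it is nonzero in every degree. As a right $S$-module, $A$ is the direct sum of $S$ and shifted copies of $P$, by Lemma~\ref{lem:hilbert}. So right multiplication by $u$ is injective on $A$. If $a\in A$ is nonzero, with lowest-weight component $a'$, then the component of $a(u-w)$ in that weight is $a'u\neq0$.

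It remains to resolve $\widetilde P$. We use the exact sequence of bigraded $A$-modules
\[ 0\to P\to\widetilde P\to\kk\to0 .\]
Apply Lemma~\ref{lem:tor} with $Q=P$. Since $(N,P)$ is complementary, we obtain
\begin{equation} \label{eq:P}
\Tor_i^A(P,\kk)\cong\Tor_i^S(P,\kk)\oplus\Tor_{i-1}^S(P,\kk).
\end{equation}
Thus $P$ is perfect over $A$, and so is $\widetilde P$. Because $P$ sits in weight one inside $\widetilde P$, the two summands in~\eqref{eq:P} have weights one and two. For $i=p+1$ the first summand vanishes, so $\Tor_{p+1}^A(P,\kk)$ lies entirely in weight two.

On the other hand, Lemma~\ref{lem:tor} with $Q=\kk$ shows that $\Tor_{p+2}^A(\kk,\kk)$ contains the nonzero space $\Tor_1^S(\kk,N)\otimes\Tor_p^S(P,\kk)$ in weight one. In the exact sequence
\[ \Tor_{p+2}^A(\widetilde P,\kk)\to\Tor_{p+2}^A(\kk,\kk)\to\Tor_{p+1}^A(P,\kk) \]
the second map preserves weight, so it kills this space. Hence $\Tor_{p+2}^A(\widetilde P,\kk)\neq0$. Since $\pd\widetilde P\leq\gldim A=p+2$, we conclude that $\pd\widetilde P=p+2$.
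\end{proof}

We can now prove the main result of this section.

\begin{thm} \label{thm:main}
Let $\kk$ be any field, and let $2\leq n\leq d\leq2n-2$. There is a finitely presented algebra $A$, generated by $n$ elements of degree one, such that $\kk$ is a perfect $A$-module,
\[ H_A(t)=\frac1{(1-t)^n},\qquad\text{and}\qquad\gldim A=d .\]
In particular, Conjecture~\ref{conj:anick} is false.
\end{thm}

\begin{proof}
Let $A^{(1)}\coloneqq\kk[x]$. The triple $(\kk[x],\kk[x],x)$ is admissible, and its point module has projective dimension zero. Applying Lemma~\ref{lem:step} repeatedly gives algebras $A^{(m)}$ for $m\geq2$, each generated by $m$ elements of degree one, with $\kk$ perfect and $\gldim A^{(m)}=2m-2$. By Lemma~\ref{lem:hilbert}, $A^{(m)}$ has Hilbert series $(1-t)^{-m}$.

Take $m=d-n+2$, so that $2\leq m\leq n$. Let $A$ be obtained from $A^{(m)}$ by $n-m$ dominating extensions. By Lemma~\ref{lem:hilbert} and Example~\ref{ex:dom}, its Hilbert series is $(1-t)^{-n}$, the module $\kk$ is perfect, and $\gldim A=(2m-2)+(n-m)=d$. For $n\geq3$ we may choose $d>n$, which contradicts the conjecture.
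\end{proof}

\begin{example} \label{ex:small}
Let us carry out the first two steps. The algebra $S=A^{(2)}=\kk\langle x,y\rangle/(xy)$ is the algebra of the dominating vertex monoid on two letters, and it has basis $y^ax^b$. Its admissible triple has $u=x-y$ and $P=S/(xS+y^2S)$. Therefore $A=A^{(3)}$ is the algebra~\eqref{eq:small}.

The module $S/Su$ has basis $y^a$, and $P$ has basis $1$ and $yx^b$. So by Lemma~\ref{lem:hilbert}, $A$ has basis
\[ y^ax^b,\qquad y^az^c,\qquad y^az^cyx^b\qquad(a,b\geq0,\ c\geq1).\]
We have $\beta^S=(1+ht)^2$, $\beta_{S/Su}=1+ht$ and $\beta_P=1+h(t+t^2)+h^2t^2$. Corollary~\ref{cor:betti} then gives
\[ \beta^A=1+3ht+h^2(3t^2+t^3)+h^3(2t^3+t^4)+h^4t^4,\]
as in Figure~\ref{fig:betti}.

The global dimension can also be checked without Lemma~\ref{lem:tor}. Write $\ann$ for the right annihilator in $A$. Multiplying the basis above on the left by $y$, $x$, $z$ and $x-y$ shows that
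\[ \ann(y)=0,\quad\ann(x)=yA,\quad\ann(z)=xA\oplus y^2A,\quad\ann(x-y)=zA,\]
and that $A_+=xA\oplus zA\oplus(x-y)A$. So $yA$, $xA$, $zA$ and $(x-y)A$ have projective dimensions $0$, $1$, $2$ and $3$, and $\pd\kk=4$.
\end{example}

\begin{remark} \label{rem:IS}
The space $\Tor_4^A(\kk,\kk)$ in Example~\ref{ex:small} is spanned by the class of $(x-y)\otimes z\otimes x\otimes y$ in the bar complex. This is a chain of four linear forms in a three-dimensional space, in which each consecutive product vanishes. The algebra of Iyudu and Shkarin~\cite{IS} is $\kk\langle x,y,z\rangle/(x^2+yx,\,xz,\,zy)$, and its fourth syzygy comes from the similar chain $(x+y)\otimes x\otimes z\otimes y$. In~\eqref{eq:small}, it is the cubic relation that makes the growth polynomial, and it does so without lengthening the resolution.
\end{remark}

\section{Upho posets of polynomial growth} \label{sec:upho}

In this section we return to monoids. For an upho monoid $M$, Conjecture~\ref{conj:anick} is a statement about the topology of a poset. Indeed, left-cancellativity identifies the factorizations of an element $m\neq1$ with the chains from $1$ to $m$. The bar complex therefore gives, for $i\geq 1$, the well-known formula
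\[ \Tor_i^{\kk[M]}(\kk,\kk)\cong\bigoplus_{m\neq1}\widetilde H_{i-2}\bigl((1,m);\kk\bigr),\]
where $(1,m)$ is the open interval. The rank generating function depends only on the Euler characteristics of these intervals, while the global dimension depends on their homology.

The algebra~\eqref{eq:small} is presented with relations that set words equal to zero. A dominating extension turns these into relations between words. (A related passage from monoids with zero to left-cancellative monoids is used in~\cite{FPZ}.)

\begin{thm} \label{thm:monoid}
The monoid
\[ M\coloneqq\langle a,b,c,d\mid ad=bd=cd=dd,\ \ ab=db,\ \ ac=bc,\ \ ca=da,\ \ cbb=dbb\rangle \]
is an upho monoid. It has $F(M;t)=(1-t)^{-4}$, and $\gldim\kk[M]=5$ for every field $\kk$. For each $r\geq1$, the direct power $M^r$ is an upho monoid with $F(M^r;t)=(1-t)^{-4r}$ and $\gldim\kk[M^r]=5r$.
\end{thm}

\begin{proof}
Let $A$ be the algebra~\eqref{eq:small}. Then $\Dom(A)$ is obtained from $A$ by adding a generator $w$ and the relations $xw=yw=zw=0$. Change variables by setting
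\[ a=w+x,\qquad b=w+y,\qquad c=w+z,\qquad d=w .\]
The three added relations become $ad=bd=cd=dd$. Modulo these, we have
\[ xy=(a-d)b,\quad(x-y)z=(a-b)c,\quad zx=(c-d)a,\quad zy^2=(c-d)bb .\]
Hence $\kk[M]\cong\Dom(A)$. The values of $F(M;t)$ and $\gldim\kk[M]$ follow from Lemma~\ref{lem:hilbert} and Examples~\ref{ex:dom} and~\ref{ex:small}.

Each generator of $M$ has the form $w+\ell$ with $\ell\in A_1$. For $f_j\in A$ we have
\[ (w+\ell)\sum_{j\geq0}w^jf_j=\ell f_0+\sum_{j\geq0}w^{j+1}f_j .\]
Comparing components of highest weight shows that left multiplication by $w+\ell$ is injective. So $M$ is left-cancellative. Finally, $\kk[M^r]=\kk[M]^{\otimes r}$, and both Hilbert series and Betti series are multiplicative under tensor products.
\end{proof}

The poset $M$ is not a lattice, since $a$ and $b$ are covered by the two distinct elements $ac$ and $ad$. We now show that this is unavoidable. The main step does not involve a monoid.

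\begin{lemma} \label{lem:lattice}
Let $\mathcal{L}$ be an upho lattice with $n$ atoms, and suppose that $F(\mathcal{L};t)$ converges for $|t|<1$. Then $F(\mathcal{L};t)=(1-t)^{-n}$, and the join of any $i$ distinct atoms has rank $i$.
\end{lemma}

\begin{proof}
Let $s$ and $s'$ be distinct atoms, and put $j=\rho(s\vee s')\geq2$. The elements lying above neither $s$ nor $s'$ have generating function $(1-2t+t^j)F(\mathcal{L};t)$. Hence $1-2t+t^j\geq0$ for $0<t<1$. This polynomial vanishes at $t=1$ and has derivative $j-2$ there, so $j=2$.

By upper homogeneity, any two distinct elements that cover a common element are covered by their join. So the core $L$ is semimodular~\cite[Proposition~3.3.2]{EC1}. Thus joining an element of $L$ with an atom raises its rank by at most one. In particular $L$ has rank at most $n$.

Write $\chi^*(L;t)=\prod_{i=1}^r(1-\alpha_it)$ with nonzero $\alpha_i\in\mathbb{C}$. Here $r$ is at most the rank of $L$, so $r\leq n$. By Theorem~\ref{thm:core}, this polynomial has no zero with $|t|<1$, so $|\alpha_i|\leq1$ for all $i$. Its coefficient of $t$ is $-n$, so
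\[ n=\alpha_1+\cdots+\alpha_r\leq r\leq n .\]
Therefore $r=n$ and every $\alpha_i$ equals $1$, which gives $F(\mathcal{L};t)=(1-t)^{-n}$. Moreover, $L$ has rank exactly $n$. So when we join the $n$ atoms one at a time, in any order, the rank must rise by one at each step.
\end{proof}

\begin{thm} \label{thm:lattice}
Let $M$ be an upho monoid with $n$ atoms whose left divisibility order is a lattice. If $\kk[M]$ has polynomial growth, then $F(M;t)=(1-t)^{-n}$ and $\gldim\kk[M]=n$. In particular, Conjecture~\ref{conj:anick} holds for $\kk[M]$.
\end{thm}

\begin{proof}
The first claim is part of Lemma~\ref{lem:lattice}. For the second, we use the standard resolution built from least common multiples (see, e.g.,~\cite{AN}). For a set $T$ of atoms let $m_T$ be its join, with $m_\varnothing=1$. Put
\[ C_i\coloneqq\bigoplus_{\#T=i}m_T\,\kk[M],\]
with the simplicial differential formed from the inclusions $m_T\kk[M]\subseteq m_{T\setminus\{s\}}\kk[M]$.

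As a complex of vector spaces, $C$ is a direct sum indexed by the elements $m\in M$. The summand for $m$ is the augmented chain complex of the simplex on the atoms below $m$, which is exact unless $m=1$. So $C$ resolves the right module $\kk$. By left-cancellativity each $C_i$ is free, and by Lemma~\ref{lem:lattice} it is generated in degree $i$. Hence $C$ is minimal, and it has length $n$.
\end{proof}

\section{What might survive of the conjecture} \label{sec:questions}

Conjecture~\ref{conj:anick} makes two assertions: the Hilbert series is a product, and the number of factors is the global dimension. We have refuted the second. Lemma~\ref{lem:hilbert} shows that our construction cannot refute the first.

\begin{question}
If an algebra has polynomial growth and finite global dimension, is its Hilbert series of the form $\prod_{i=1}^n(1-t^{e_i})^{-1}$ for some $n$?
\end{question}

One may also ask how far apart the two dimensions can be. In all of our examples the global dimension is at least the degree of growth and less than twice that degree.

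\begin{question}
Is the global dimension, when finite, bounded by a function of the degree of growth? Can it be smaller than the degree of growth?
\end{question}

Finally, our examples lie outside the classes most studied in noncommutative projective geometry. Every counterexample in Theorem~\ref{thm:main} has the algebra~\eqref{eq:small} as a retract. It therefore has zero divisors and a minimal cubic relation. It also surjects onto $\kk\langle x,y\rangle/(xy)$, which is neither left nor right Noetherian.

\begin{question}
Does Conjecture~\ref{conj:anick} hold for domains, for Koszul algebras, or for Noetherian algebras?
\end{question}

In the Noetherian case, finite global dimension already forces finite Gelfand--Kirillov dimension, by a theorem of Stephenson and Zhang~\cite{SZ}. A dominating generator makes the algebra forget what stands to its left, and we expect that a counterexample in that setting would need a different mechanism.

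\end{document}
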